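\documentclass[12pt]{amsart}

\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\QQ}{\mathbb Q}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\RR}{\mathbb R}
\newcommand{\CC}{\mathbb C}
\newcommand{\PP}{\mathbb P}
\newcommand{\GG}{\mathbb G}
\newcommand{\QQb}{\overline{\mathbb Q}}
\newcommand{\rat}{\dashrightarrow}
\renewcommand{\AA}{\mathbb A}

\theoremstyle{plain}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{conjecture}[equation]{Conjecture}
\theoremstyle{remark}
\newtheorem{remark}[equation]{Remark}

\title{The accumulation points of the arithmetic degrees of a rational map}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Kawaguchi and Silverman conjectured that a dominant rational self-map has only finitely many arithmetic degrees. Lesieutre and Satriano found a counterexample and suggested restricting the conjecture to points of bounded degree. We show that the restricted conjecture fails as well: for each $d\geq3$, the arithmetic degrees at the integer points of one birational map of $\PP^d$ form a set whose $(d-2)$-nd derived set is nonempty. This is the worst possible behavior among orbits of bounded period with the dynamical Mordell--Lang property. For such orbits, and for every dominant rational map in dimension $d$, we prove that the $(d-2)$-nd derived set has at most $d$ elements. For polynomial maps, we show that the restricted conjecture implies the uniform boundedness of periods predicted by Morton and Silverman.
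\end{abstract}

\maketitle

\section{Introduction}

Let $X$ be a projective variety of dimension $d$ over $\QQb$, and let $f\colon X\rat X$ be a dominant rational map with indeterminacy locus $I_f$. Write $X_f(\QQb)$ for the set of algebraic points whose forward orbit never meets $I_f$. Choose a Weil height $h\geq1$ attached to an ample divisor. Following Silverman \cite{Sil}, the \emph{arithmetic degree} of $P\in X_f(\QQb)$ is
\[
\alpha_f(P)=\lim_{n\to\infty}h(f^n(P))^{1/n},
\]
whenever the limit exists. Its geometric counterparts are the dynamical degrees $\lambda_0(f),\dots,\lambda_d(f)$ and their ratios $\mu_j(f)=\lambda_j(f)/\lambda_{j-1}(f)$, which we call the \emph{multipliers} of $f$.

\begin{conjecture}[{\cite[Conjecture 6abc]{KS}}]\label{conj:KS}
The limit $\alpha_f(P)$ exists for every $P\in X_f(\QQb)$, is an algebraic integer, and takes finitely many values as $P$ varies.
\end{conjecture}

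The conjecture holds for morphisms \cite{KSj}. For rational maps, algebraicity fails by \cite{MW}, and Lesieutre and Satriano \cite{LS} disproved finiteness with a birational map of $\PP^4$. In their example the arithmetic degrees exhibited form a single convergent sequence. They left open whether finiteness holds for points of bounded degree over $\QQ$, and more broadly how the conjecture should be corrected.

We need some terminology to state our answer. The Zariski closures of the tails $\{f^n(P)\mid n\geq m\}$ eventually stabilize, and the number of irreducible components of the resulting closed set is the \emph{period} of $P$. We say that $P$ has the \emph{Mordell--Lang property} if, for each closed $V\subset X$, the set $\{n\mid f^n(P)\in V\}$ is the union of a finite set and finitely many arithmetic progressions. The dynamical Mordell--Lang conjecture predicts that every point has this property. It is known for \'etale self-maps of quasi-projective varieties \cite{BGT}, and it is the hypothesis under which Matsuzawa \cite{Mat} proves that $\alpha_f(P)$ exists. Lastly, for $S\subset(0,\infty)$, let $S'$ be the set of accumulation points of $S$ in $(0,\infty)$, and put $S^{(0)}=S$ and $S^{(j+1)}=(S^{(j)})'$.

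\begin{theorem}\label{thm:bound}
Let $f\colon X\rat X$ be any dominant rational map and let $N\geq1$. Let $S$ be the set of values of $\alpha_f$ at the points of $X_f(\QQb)$ which have the Mordell--Lang property and period at most $N$. If $d\leq2$, then $S$ is finite. If $d\geq3$, then the closure of $S$ is countable and
\[
S^{(d-2)}\subset\{\mu_1(f),\dots,\mu_d(f)\}.
\]
More precisely, for $j\geq1$ and $k=N!$, each element of $S^{(j)}$ is the $k$-th root of a multiplier of $f^k|_Z$, for some $f^k$-invariant subvariety $Z$ of dimension at least $j+2$.
\end{theorem}

Thus finiteness is restored after passing to accumulation points $d-2$ times. Our second result shows that $d-2$ cannot be lowered in any dimension, even for birational maps and integer points. In particular, it disproves the bounded degree version of Conjecture \ref{conj:KS} proposed in \cite{LS}.

\begin{theorem}\label{thm:example}
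Let $d\geq3$ and $r=d-2$. Let $f\colon\PP^d\rat\PP^d$ be the birational map given in affine coordinates by
\[
(x,y,t_1,\dots,t_r)\mapsto(x+1+yR,\ yR,\ t_1,\dots,t_r),\qquad
R=\prod_{i=1}^r\frac{x-i/r}{x-i/r-t_i}.
\]
Let $P=(x,y,n_1,\dots,n_r)\in\ZZ^d$, with $n_i\geq2$, $x>1+\max_i n_i$ and $y>0$. Then $P$ lies in $X_f(\QQb)$, has period one and has the Mordell--Lang property, and $\alpha_f(P)$ is the unique solution $T>1$ of
\[
T+T^{-n_1}+\dots+T^{-n_r}=d-1.
\]
The $(d-2)$-nd derived set of these arithmetic degrees contains $d-1$.
\end{theorem}

It is natural to retreat further, to polynomial maps. There finiteness still fails over $\QQb$, while for points of bounded degree it would imply the periodic part of the uniform boundedness conjecture of Morton and Silverman \cite{MS}.

\begin{theorem}\label{thm:polynomial}\leavevmode
\begin{enumerate}
\item\label{poly::aut} For every $k\geq2$, the automorphism
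\[
(s,u,v,y,z)\mapsto(s,\ v,\ sv-u,\ uy^3+y^2+z,\ y)
\]
of $\AA^5$ has a $\QQb$-point of arithmetic degree $(2\cdot3^{k-1})^{1/k}$.
\item\label{poly::ubc} Suppose that for every dominant polynomial self-map of an affine space over $\QQ$, and every $D$, only finitely many arithmetic degrees occur at points of degree at most $D$. Then for all $n\geq1$, $e\geq2$ and $D\geq1$, there is a uniform bound on the lengths of the $K$-rational cycles of degree $e$ morphisms $\PP^n_K\to\PP^n_K$, as $K$ ranges over the number fields of degree at most $D$.
\end{enumerate}
\end{theorem}

These results do not settle the other conjecture of Kawaguchi and Silverman, that $\alpha_f(P)=\lambda_1(f)$ for Zariski dense orbits \cite[Conjecture 6d]{KS}, and they do not assume it. We have also not been able to remove either hypothesis on the orbits in Theorem \ref{thm:bound}; see Remark \ref{rem:period}.

The idea behind Theorem \ref{thm:bound} is that a number which is not a multiplier has a certificate, in the form of a single big divisor. The divisor comes from Xie's recursive inequalities \cite{Xie}, which were applied to heights in \cite{Mat,MX}. A big divisor stays big on all subvarieties not contained in some fixed proper closed set, however large their degrees. So one certificate excludes an interval of multipliers for all sufficiently general invariant subvarieties at once. It follows that a limit of multipliers of invariant subvarieties is a multiplier of a larger one, and each passage to the limit uses up a dimension.

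For Theorem \ref{thm:example} we follow the strategy of \cite{LS}, using a family of surface maps whose dynamical degree drops at special parameters. When $r=1$, the family is due to Xie, and Silverman and Call \cite[\S4]{SC} observed that its degree drops at integer parameters. We introduce $r$ independent drops and compute the degrees by Halburd's method of counting preimages \cite{Hal}. Iterated limits of dynamical degrees of surface maps were studied earlier by Blanc and Cantat \cite{BC} and by Bot \cite{Bot}. Dense orbits of integer points come from real asymptotics: along our orbits, $y$ tends to infinity more slowly than any power of $x$.

\section{Proof of Theorem \ref{thm:bound}}

Varieties are irreducible and may be singular. Let $g\colon Y\rat Y$ be a dominant rational map of a projective variety of dimension $r\geq1$, and fix a very ample divisor $H$ on $Y$. We write $H_n$ for the pullback of $H$ by $g^n$, taken on a smooth projective birational model of $Y$ on which the finitely many iterates under discussion become morphisms to $Y$. The $H_n$ are big and base point free. Their intersection numbers do not depend on the model, nor does the bigness or pseudoeffectivity of a linear combination of them. Set
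\[
D_j(n)=H_n^j\cdot H_0^{r-j},\qquad\text{so that}\qquad\lambda_j(g)=\lim_{n\to\infty}D_j(n)^{1/n};
\]
see \cite{Dang}. The multipliers satisfy $\mu_1(g)\geq\dots\geq\mu_r(g)>0$ and $\mu_j(g^k)=\mu_j(g)^k$. By convention $\mu_{r+1}(g)=0$, although we do not count this as a multiplier. For a real polynomial $p(T)=\sum c_iT^i$, put $p(g^*)H=\sum c_iH_i$. An orbit is \emph{generic} if it is infinite and meets each proper closed subset in a finite set.

We will use three known results.

\begin{proposition}\label{prop:facts}
Write $\mu_j=\mu_j(g)$.
\begin{enumerate}
\item\label{facts::Siu} \textup{(Siu, \cite[Theorem 2.2.15]{Laz})} Let $A,B$ be nef divisors on a projective variety of dimension $e$, with $A^e>0$. Then $cA-B$ is big for every $c>e(A^{e-1}\cdot B)/A^e$.
\item\label{facts::Xie} \textup{(Xie, \cite[Theorem 3.6]{Xie})} Let $1\leq l\leq r$ and $0<\varepsilon<1$. For all sufficiently large $m$, the class
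\[
H_{2m}-(\varepsilon\mu_l)^mH_m+(\mu_l\mu_{l+1})^mH_0
\]
is big.
\item\label{facts::Mat} \textup{(Matsuzawa, \cite[Theorem 2.2]{Mat})} If $P\in Y_g(\QQb)$ has generic orbit, then $\alpha_g(P)$ exists and is one of $\mu_1,\dots,\mu_r$.
\end{enumerate}
\end{proposition}

Our first step turns positivity of a divisor into an inequality at every multiplier. As in \cite{Xie}, the test classes are mixed intersections of the $H_n$.

\begin{proposition}\label{prop:positivity}
If $p(g^*)H$ is pseudoeffective, then $p(\mu_j(g))\geq0$ for $1\leq j\leq r$.
\end{proposition}
\begin{proof}
Write $p(T)=\sum_{i=0}^\ell c_iT^i$, $\lambda_i=\lambda_i(g)$ and $\mu=\mu_j(g)$. Given $n>\ell$, define
\[
b_k=\mu^{-k}\,(H_{2n}^{j-1}\cdot H_k\cdot H_0^{r-j})\geq0,\qquad0\leq k\leq2n+\ell.
\]
Pulling back by $g^k$ shows that $\sum_ic_iH_{k+i}$ is pseudoeffective. Intersecting it with nef classes gives
\begin{equation}\label{eq:recursive}
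\sum_{i=0}^\ell c_i\mu^ib_{k+i}\geq0,\qquad0\leq k\leq2n.
\end{equation}

We first bound the terms at the two ends. Since $H_0$ is big, there is a constant $C$ such that $CH_0-H_i$ is pseudoeffective for $0\leq i\leq\ell$. Then so is $CH_{2n}-H_{2n+i}$. Hence
\[
b_i\leq C\mu^{-i}D_{j-1}(2n),\qquad b_{2n+i}\leq C\mu^{-2n-i}D_j(2n),
\]
and both right hand sides equal $\lambda_{j-1}^{2n}\exp(o(n))$.

Next we bound the middle term from below. Let $V$ be the intersection of $j-1$ general members of $|H_{2n}|$. By Bertini's theorem, $V$ is irreducible of dimension $e=r-j+1$. The projection formula gives
\[
\frac{H_n^{e-1}\cdot H_{2n}\cdot V}{H_n^e\cdot V}=\frac{D_j(n)}{D_{j-1}(n)}.
\]
By Proposition \ref{prop:facts} (\ref{facts::Siu}), the class $e\frac{D_j(n)}{D_{j-1}(n)}H_n-H_{2n}$ is pseudoeffective on $V$. Intersecting it with $H_0^{e-1}$, we find
\[
b_n\geq\mu^{-n}\,\frac{D_j(2n)D_{j-1}(n)}{eD_j(n)}=\lambda_{j-1}^{2n}\exp(o(n)).
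\]

Now fix $0<\rho<1$, and put
\[
\Sigma_i=\sum_{k=0}^{2n}\rho^{|k-n|}b_{k+i},\qquad
E=\sum_{0\leq k<\ell}\rho^{|k-n|}b_k+\sum_{2n<k\leq2n+\ell}\rho^{|k-n|}b_k.
\]
Shifting the index of summation shows that
\[
\rho^{\ell}(\Sigma_0-E)\leq\Sigma_i\leq\rho^{-\ell}(\Sigma_0+E),\qquad0\leq i\leq\ell.
\]
Since $\Sigma_0\geq b_n$, our estimates give $E/\Sigma_0\leq\rho^n\exp(o(n))$, which tends to zero. So along a subsequence of $n$, each $\Sigma_i/\Sigma_0$ converges to some $\theta_i\in[\rho^\ell,\rho^{-\ell}]$. Summing \eqref{eq:recursive} with the weights $\rho^{|k-n|}$ and dividing by $\Sigma_0$, we obtain $\sum c_i\mu^i\theta_i\geq0$. Letting $\rho\to1$ proves $p(\mu)\geq0$.
\end{proof}

Call a subvariety $Z\subset Y$ \emph{$g$-invariant} if $Z\not\subset I_g$ and $g$ restricts to a dominant map $Z\rat Z$. In this case every $g^n$ is defined at the generic point of $Z$ and restricts to $(g|_Z)^n$.

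\begin{proposition}\label{prop:persistence}
Suppose $t>0$ is not a multiplier of $g$. Then there are a neighborhood $J$ of $t$ and a proper closed subset $B\subset Y$ such that, for every $g$-invariant subvariety $Z\not\subset B$, the map $g|_Z$ has no multiplier in $J$.
\end{proposition}
\begin{proof}
We first find a polynomial $p$ with $p(g^*)H$ big and $p(t)<0$. If $t>\mu_1$, choose $m$ and $c$ with $rD_1(m)/H^r<c<t^m$. By Proposition \ref{prop:facts} (\ref{facts::Siu}), we may take $p(T)=c-T^m$. Otherwise $\mu_l>t>\mu_{l+1}$ for some $1\leq l\leq r$. Choose $\varepsilon<1$ with $t<\varepsilon\mu_l$ and $\mu_{l+1}<\varepsilon t$, and set
\[
p(T)=T^{2m}-(\varepsilon\mu_l)^mT^m+(\mu_l\mu_{l+1})^m.
\]
Both $t^2$ and $\mu_l\mu_{l+1}$ are smaller than $\varepsilon\mu_lt$. So for large $m$ we have $p(t)<0$, and $p(g^*)H$ is big by Proposition \ref{prop:facts} (\ref{facts::Xie}).

On a smooth model $\pi\colon\widetilde Y\to Y$, write $p(g^*)H\equiv A+F$, with $A$ an ample $\RR$-divisor and $F$ an effective $\RR$-divisor. Let $B$ be the union of $\pi(\operatorname{Supp}F)$ and the closed set over which $\pi$ is not an isomorphism. If $Z\not\subset B$ is invariant, its strict transform is birational to $Z$ and is not contained in $\operatorname{Supp}F$. The restriction of $p(g^*)H$ to this strict transform is therefore big, and it represents $p((g|_Z)^*)(H|_Z)$. By Proposition \ref{prop:positivity}, $p$ is nonnegative at each multiplier of $g|_Z$. We may take $J=\{s\mid p(s)<0\}$.
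\end{proof}

The next statement is the geometric form of Theorem \ref{thm:bound}. It involves no hypothesis on orbits.

\begin{proposition}\label{prop:derived}
Let $g\colon X\rat X$ be dominant. For $e\geq1$, let $M_e$ be the set of all multipliers of the maps $g|_Z$, where $Z$ ranges over the $g$-invariant subvarieties of dimension at least $e$. Then $M_e'\subset M_{e+1}$.
\end{proposition}
\begin{proof}
Let $t\in M_e'$. Choose distinct numbers $t_i\to t$ and invariant subvarieties $Z_i$ of dimension at least $e$ such that $t_i$ is a multiplier of $g|_{Z_i}$. Let $Y$ be minimal among the closed subsets of $X$ which contain $Z_i$ for infinitely many $i$, and discard the other indices. By minimality, $Y$ is irreducible and each of its proper closed subsets contains $Z_i$ for only finitely many $i$.

The set $\bigcup_i(Z_i\setminus I_g)$ is dense in $Y$, and $g$ maps it onto a dense subset of $Y$. So $Y$ is $g$-invariant, and the $Z_i$ are invariant under $g|_Y$. Since the $t_i$ are distinct and $g|_Y$ has finitely many multipliers, some $Z_i$ differs from $Y$. Hence $\dim Y\geq e+1$. If $t$ were not a multiplier of $g|_Y$, Proposition \ref{prop:persistence} would place all but finitely many $Z_i$ in a proper closed subset of $Y$. Thus $t\in M_{e+1}$.
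\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:bound}]
The set $X\setminus I_f$ is covered by finitely many open sets on which $f$ is given by homogeneous polynomials. So there is a constant $C$ with $h(f(Q))\leq Ch(Q)$ for all $Q\notin I_f$. It follows that all arithmetic degrees are at most $C$. It also follows that if $\alpha_{f^q}(P)$ exists for some $q$, then $\alpha_f(P)$ exists and is its $q$-th root.

Let $P$ have the Mordell--Lang property and period $q\leq N$. Replacing $P$ by a later point of its orbit, we may assume that all tails of the orbit have the same closure $W$. The orbit is dense in each component of $W$, so no component lies in $I_f$. The image of the orbit is also dense in $W$, so $f$ permutes the $q$ components, mapping each dominantly to the next. This permutation is a single cycle, because the cycle of a component $Z$ containing $P$ contains the whole orbit. Consequently $Z$ is $f^q$-invariant, and every tail of the $f^q$-orbit of $P$ is dense in $Z$.

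If $Z$ is a point, then $\alpha_f(P)=1$. Otherwise we claim that the $f^q$-orbit is generic in $Z$. If not, the Mordell--Lang property gives $a\geq0$ and $b\geq1$ such that the closure of $\{f^{q(a+bn)}(P)\mid n\geq0\}$ has dimension less than $\dim Z$. The same then holds for the images of this set under $f^{qi}$, for $0\leq i<b$. These images cover a tail of the $f^q$-orbit, which is a contradiction. By Proposition \ref{prop:facts} (\ref{facts::Mat}), the limit $\alpha_f(P)$ exists and $\alpha_f(P)^q$ is a multiplier of $f^q|_Z$.

Let $k=N!$, and form the sets $M_e$ of Proposition \ref{prop:derived} for $g=f^k$. Since $q$ divides $k$, we have shown that $\alpha_f(P)^k\in\{1\}\cup M_1$. The multiplier of a map of a curve is its degree, so
\[
S_k:=\{s^k\mid s\in S\}\subset\ZZ\cup M_2.
\]
If $d\leq2$, then $M_2$ is finite, and $S$ is finite because it is bounded. In general $\ZZ$ has no accumulation points, so Proposition \ref{prop:derived} gives $S_k^{(j)}\subset M_{j+2}$ for all $j\geq1$. This is the last assertion of the theorem. For $j=d-2$ it gives the displayed inclusion, since $M_d=\{\mu_1(f)^k,\dots,\mu_d(f)^k\}$. Finally, $X$ has countably many subvarieties over $\QQb$, so $S\cup S'$ is countable.
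\end{proof}

\section{Proof of Theorem \ref{thm:example}}

Fix integers $n_1,\dots,n_r\geq2$, and put $a_i=i/r$ and $b_i=a_i+n_i$. The $a_i$ are distinct modulo $\ZZ$. On the plane where $t_i=n_i$ for all $i$, the map $f$ restricts to
\[
g(x,y)=(x+1+yR(x),\ yR(x)),\qquad R(x)=\prod_{i=1}^r\frac{x-a_i}{x-b_i}.
\]
Both $f$ and $g$ are birational, since we recover $x$ from the difference of the first two coordinates, and then $y$. We compute the dynamical degree of $g$, and then produce generic orbits.

\begin{proposition}\label{prop:degree}
The equation $T+\sum_iT^{-n_i}=r+1$ has a unique solution $\delta>1$, and $\lambda_1(g)=\delta$.
\end{proposition}
\begin{proof}
Write $g^n=(x_n,y_n)$, where $x_n,y_n$ are rational functions on $\PP^2$. Along the line $y=0$ we have $x_n=x+n$ and $y_n=0$. So this line is not a pole of $x_n$ or $y_n$, nor a zero of $x_n-c$ for any constant $c$. We claim that every other irreducible curve $E\subset\PP^2$ is, at each time $n\geq0$, in exactly one of the following states.
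\begin{itemize}
\item[(A)] The map $g^n$ is a local isomorphism at the generic point of $E$, and the image curve $E_n$ is neither $\{y=0\}$ nor the line at infinity.
\item[(B)] For some $i$ and some $1\leq k\leq n_i$, the curve was in state (A) at time $n-k$ with $E_{n-k}=\{x=a_i\}$, and $(x_n,y_n)|_E=(a_i+k,0)$.
\item[(C)] Both $x_n$ and $y_n$ have simple poles along $E$, and $(x_n/y_n)|_E$ is not identically equal to a negative integer.
\end{itemize}
At time $0$, the line at infinity is in state (C) and the remaining curves are in state (A). State (C) persists: there $R(x_n)|_E=1$, so $y_{n+1}$ has a simple pole and $(x_{n+1}/y_{n+1})|_E=(x_n/y_n)|_E+1$. A curve in state (A) stays in it unless $E_n$ is one of the lines $x=a_i$ or $x=b_i$. If $E_n=\{x=b_i\}$, then $y_{n+1}$ has a simple pole and $(x_{n+1}/y_{n+1})|_E=1$, so $E$ passes to state (C).

Suppose that $E_n=\{x=a_i\}$. Then $u=x_n-a_i$ is a uniformizer along $E$, and $\eta=y_n|_E$ is nonconstant. The function $R$ has a simple zero at $a_i$, and is finite and nonzero at $a_i+1,\dots,b_i-1$. So for $1\leq k\leq n_i$ there are constants $c_k\neq0$ with
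\[
x_{n+k}|_E=a_i+k,\qquad(y_{n+k}/u)|_E=c_k\eta,
\]
and $E$ is in state (B) at these times. Let $m=n+n_i$ and $c=\sum_kc_k$. From $x_m-b_i=u+y_{n+1}+\dots+y_m$ we get
\[
\big((x_m-b_i)/u\big)\big|_E=1+c\eta\neq0.
\]
Thus $x_m-b_i$ has a simple zero along $E$, and $y_{m+1}|_E$ is a nonzero constant multiple of the nonconstant function $\eta/(1+c\eta)$. The birational map $g^{m+1}$ therefore does not contract $E$, and so it is a local isomorphism at the generic point of $E$. Hence $E$ is back in state (A) at time $m+1$. This proves the claim.

Let $d_n$ be the total degree of the curves in state (C) at time $n$, and set $d_n=0$ for $n<0$. These curves form the common polar divisor of $x_n$ and $y_n$. So $\deg g^n=d_n$, and the zero divisor of $x_n-c$ has degree $d_n$ for every constant $c$.

The zeros of $x_n-a_i$ are simple, and are the curves in state (A) with $E_n=\{x=a_i\}$. The zeros of $x_n-b_i$ are also simple, and are of two kinds. Those in state (B) are the zeros of $x_{n-n_i}-a_i$, and have total degree $d_{n-n_i}$. The others, of total degree $d_n-d_{n-n_i}$, are in state (A) and pass to state (C) at the next step. Therefore
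\[
d_{n+1}=d_n+\sum_{i=1}^r(d_n-d_{n-n_i}),\qquad d_0=1,
\]
or equivalently
\[
\sum_{n\geq0}d_nz^n=\Big(1-(r+1)z+\sum_{i=1}^rz^{n_i+1}\Big)^{-1}.
\]
The coefficients are positive, so by Pringsheim's theorem the radius of convergence is the least positive pole. Thus $\lambda_1(g)$ is the largest positive solution of $\varphi(T)=r+1$, where $\varphi(T)=T+\sum_iT^{-n_i}$. The function $\varphi$ is strictly convex, tends to infinity with $T$, and has $\varphi(1)=r+1$ and $\varphi'(1)<0$. So there is exactly one solution greater than $1$.
\end{proof}

\begin{proposition}\label{prop:generic}
Let $\xi_0>\max_ib_i$ and $\eta_0>0$ be rational. Then the $g$-orbit of $(\xi_0,\eta_0)$ stays in the region $x>\max_ib_i$, $y>0$, and is generic in $\PP^2$.
\end{proposition}
\begin{proof}
On this region $R>1$. So the orbit $(\xi_n,\eta_n)$ stays there, $\eta_n$ is increasing, and $\xi_n\geq n$. We have
\[
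\xi_{n+1}-\xi_n=1+\eta_{n+1},\qquad\log\eta_n=\log\eta_0+\sum_{j<n}\log R(\xi_j),
\]
and $\log R(x)\sim(n_1+\dots+n_r)/x$ as $x\to\infty$. If $\eta_n$ were bounded, the first equation would give $\xi_n=O(n)$, and the sum in the second would diverge. Hence $\eta_n\to\infty$. The first equation now gives $\xi_n/n\to\infty$, and the second gives $\log\eta_n=o(\log n)$. Thus $\eta_n=\xi_n^{o(1)}$.

Let $F=\sum_{k=0}^mF_k(y)x^k$ be a polynomial with complex coefficients and $F_m\neq0$. Then
\[
\xi_n^{-m}F(\xi_n,\eta_n)=F_m(\eta_n)+o(1),
\]
and $|F_m(\eta_n)|$ is bounded away from zero for large $n$. So the orbit meets the curve $F=0$ only finitely often.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:example}]
By Proposition \ref{prop:generic}, the denominator of $R$ does not vanish along the orbit of $P$, and this orbit is generic in the plane $t_i=n_i$. So $P$ lies in $X_f(\QQb)$, has period one and has the Mordell--Lang property. Since $g$ is birational, Proposition \ref{prop:degree} shows that its multipliers are $\delta$ and $\delta^{-1}$. Arithmetic degrees are at least $1$, so Proposition \ref{prop:facts} (\ref{facts::Mat}) gives $\alpha_f(P)=\delta$.

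It remains to consider the derived sets. Allow each $n_i$ to take the value $\infty$, with $T^{-\infty}=0$. By convexity, the equation $T+\sum_iT^{-n_i}=r+1$ still has a unique solution $\delta(n_1,\dots,n_r)$ in $(1,r+1]$. For $T>1$ the left hand side is strictly decreasing in each $n_i$, so $\delta$ is strictly increasing in each $n_i$. When $n_i\to\infty$ with the other entries fixed, the limit of $\delta$ solves the equation with $n_i=\infty$. By induction on $j$, the value of $\delta$ at a tuple with $j$ infinite entries lies in the $j$-th derived set of its values at finite tuples. For $j=r=d-2$ this value is $r+1=d-1$.
\end{proof}

\section{Proof of Theorem \ref{thm:polynomial}}

Both parts rest on a recurrence whose degree drops once every $k$ steps, so that its growth rate records $k$. In this section $h$ denotes the absolute logarithmic Weil height.

\begin{proposition}\label{prop:clock}
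Let $m,k\geq2$, and let $(u_j)_{j\geq0}$ be a sequence in a number field $K$ with $h(u_j)=O((m-1)^j)$, such that $u_j=0$ exactly when $k$ divides $j$. Let $y_{-1}=0$, let $y_0$ be a sufficiently large integer, and define
\[
y_{j+1}=u_jy_j^{m+1}+y_j^m+y_{j-1}.
\]
Then $h(y_j)^{1/j}\to\big(m(m+1)^{k-1}\big)^{1/k}$.
\end{proposition}
\begin{proof}
Put $m_j=m$ if $k$ divides $j$, and $m_j=m+1$ otherwise. Let $\Pi_j=m_0\cdots m_{j-1}$. It suffices to bound $h(y_j)/\Pi_j$ above and below by positive constants. Since $\Pi_j\geq m^j$, we have
\begin{equation}\label{eq:sum}
\sum_{j\geq0}(m-1)^j/\Pi_{j+1}\leq1.
\end{equation}
The heights $h_j=h([y_j:y_{j-1}:1])$ satisfy $h_{j+1}\leq m_jh_j+h(u_j)+\log3$. Dividing by $\Pi_{j+1}$ and summing gives the upper bound.

For the lower bound, embed $K$ in $\CC$. By Liouville's inequality there is $C\geq\log4$ such that $|u_j|\geq4\exp(-C(m-1)^j)$ whenever $u_j\neq0$. Suppose $\log y_0\geq2C$. We show by induction that $|y_j|\geq|y_{j-1}|$ and $\log|y_j|\geq C\Pi_j$. If these hold up to the index $j$, then the term of degree $m_j$ in the recurrence has at least twice the absolute value of the sum of the other terms. Hence
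\[
\log|y_{j+1}|\geq m_j\log|y_j|-C(m-1)^j\geq\log|y_j|.
\]
The first inequality also holds at all earlier indices. Together with \eqref{eq:sum}, this gives $\log|y_{j+1}|/\Pi_{j+1}\geq\log y_0-C\geq C$, which completes the induction. Finally, $h(y_j)\geq\log|y_j|/[K:\QQ]$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:polynomial}]
For (\ref{poly::aut}), start at the point $(2\cos(\pi/k),0,1,y_0,0)$. Along its orbit the second coordinate is $u_j=\sin(j\pi/k)/\sin(\pi/k)$, and the third is $u_{j+1}$. This sequence is periodic, and vanishes exactly when $k$ divides $j$. Now apply Proposition \ref{prop:clock} with $m=2$.

For (\ref{poly::ubc}), let $c$ denote the coefficients of an $(n+1)$-tuple $\Phi_c$ of forms of degree $e$ in $w=(w_0,\dots,w_n)$, and let $\ell$ denote a linear form in $w$. Regard $c$ and the coefficients of $\ell$ as variables. Then
\[
F(c,\ell,w,y,z)=\big(c,\ \ell,\ \Phi_c(w),\ \ell(w)y^{e+2}+y^{e+1}+z,\ y\big)
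\]
is a dominant polynomial self-map of an affine space over $\QQ$, which depends only on $n$ and $e$.

Suppose that $\Phi_c$ defines a morphism of $\PP^n_K$ for which $[w]\in\PP^n(K)$ lies in a cycle of length $k\geq2$. Choose $w\in K^{n+1}$, and choose $\ell$ over $K$ vanishing at $[w]$ and at no other point of the cycle. The point $\Phi_c^j(w)$ of $\AA^{n+1}$ has height $O(e^j)$. So $u_j=\ell(\Phi_c^j(w))$ satisfies the hypotheses of Proposition \ref{prop:clock} with $m=e+1$. For a large integer $y_0$, the $K$-point $(c,\ell,w,y_0,0)$ therefore has arithmetic degree
\[
(e+2)\Big(\frac{e+1}{e+2}\Big)^{1/k}
\]
under $F$. These numbers are distinct for distinct $k$. If only finitely many of them occur at points of degree at most $D$, then $k$ is bounded.
\end{proof}

\begin{remark}\label{rem:period}
The bound on the period is essential to our proof of Theorem \ref{thm:bound}, because Proposition \ref{prop:persistence} is false for periodic subvarieties of unbounded period. Consider the involutions of $\GG_m^2\times\AA^2$ given by
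\begin{align*}
\sigma(u,v,x,y)&=\big(u^{-1},\ u^3v,\ x,\ y+(u-u^{-1})x^2\big),\\
\tau(u,v,x,y)&=\big(uv^3,\ v^{-1},\ x+(v-v^{-1})y^2,\ y\big),
\end{align*}
and let $g=\tau\sigma$. It acts on $\GG_m^2$ by a matrix of trace $7$ and determinant $1$, and $g^n$ has degree $4^n$ on the generic fiber. By the product formula for dynamical degrees \cite{DN}, the multipliers of $g$ are $(7\pm3\sqrt5)/2$ and $4^{\pm1}$, so none equals $1$.

If $\zeta$ is a root of unity, then some $g^k$ preserves the fiber over $(1,\zeta)$. The involution $\sigma$ is the identity on this fiber and conjugates $g^k$ to $g^{-k}$, so $g^{2k}$ is the identity on it. These fibers and their images under the iterates of $g$ are Zariski dense, and all of their multipliers equal $1$.
\end{remark}

\noindent We do not know whether the set of all arithmetic degrees of a dominant rational map always has countable closure.

\end{document}
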